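\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\pscal#1#2{\left\langle#1,\,#2\right\rangle}
\DeclareMathOperator{\Cut}{\overline\Sigma}
\DeclareMathOperator{\high}{M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Inhomogeneous infinity Laplacian: a short proof]
{Concavity, regularity and Serrin rigidity for the \\
inhomogeneous infinity Laplacian: \\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J70, 35N25, 35D40, 35E10}

\begin{abstract}
Let $u$ solve $-\Delta_\infty u=1$ in a bounded open set $\Omega\subset\R^n$, with $u=0$ on $\partial\Omega$. For convex $\Omega$, Crasta and Fragal\`a proved that $u^{3/4}$ is concave, that $u\in C^1(\Omega)$, and that $|\nabla u|$ can be constant on $\partial\Omega$ only if the cut locus of $\Omega$ equals its high ridge. We derive all three statements from one elementary estimate for the maximum of $u$ on balls. The comparison principle is the only PDE result we quote. Our proof of the third statement does not use convexity, so that statement holds in every bounded open set.
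\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem.}
The study of the operator
\[
\Delta_\infty u:=\pscal{\nabla^2u\,\nabla u}{\nabla u}
\]
goes back to Aronsson \cite{Aro}, and its viscosity theory to Jensen \cite{Jen}. Lu and Wang \cite{LuWang} showed that, in a bounded open set $\Omega\subset\R^n$, there is exactly one viscosity solution $u\in C(\overline\Omega)$ to
\begin{equation}\label{f:dirich}
\begin{cases}
-\Delta_\infty u=1&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
By analogy with Serrin's theorem \cite{Se}, Buttazzo and Kawohl \cite{BK} asked for which domains this solution also satisfies
\begin{equation}\label{f:serrin}
|\nabla u|=a\quad\text{on }\partial\Omega
\end{equation}
for a constant $a$. They considered web functions, that is, functions of the distance from $\partial\Omega$, and found that the relevant condition is the equality of the cut locus and the high ridge; see also \cite{CFweb}. The function $P=|\nabla u|^4/4+u$ was brought into this problem by Fragal\`a, Gazzola and Kawohl \cite{FGK}.

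Crasta and Fragal\`a \cite{CF} went beyond web functions. For a convex set $\Omega$ with an interior sphere condition, they obtained two results.

\smallskip
(i) {\it The Dirichlet problem.} The function $u^{3/4}$ is concave, and $u\in C^1(\Omega)$.

\smallskip
(ii) {\it The Serrin problem.} Suppose that $u$ is $C^1$ up to the boundary and that some largest inscribed ball touches $\partial\Omega$ at two antipodal points. Then \eqref{f:serrin} forces $u$ to be an explicit web function, and the cut locus to equal the high ridge.

\smallskip
Their proof of (i) uses the second order theory of convex envelopes of \cite{ALL}, a boundary lemma, and an estimate for semiconcave functions at singular points. Their proof of (ii) builds on (i). It bounds $P$ by following the gradient flows of the sup-convolutions of $u$, and it ends with a uniqueness theorem for a Hamilton--Jacobi equation. In \cite{CFstad} the same authors removed the interior sphere and antipodal ball conditions, by an approximation and a web supersolution added to this scheme. They left the case of nonconvex domains as an open problem.

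\subsection{Outline of the results.}
We give a direct proof of (i) and (ii). In Section~\ref{secgrowth} we show that, if the slope of $u$ at $x$ is at least $s$, then the maximum of $u$ on balls centered at $x$ grows at least as fast as the one-dimensional solution with initial slope $s$ (Lemma~\ref{l:growth}). We then apply this three times.

In Section~\ref{secconc} we prove that $u^{3/4}$ is concave in any bounded convex domain (Theorem~\ref{t:conc}). The growth estimate passes to the concave envelope, because one can take convex combinations of balls. No matrix inequality or boundary lemma is needed.

In Section~\ref{secdiff} we prove that $u\in C^1(\Omega)$ (Theorem~\ref{t:diff}). The estimate forces all supergradients of $u^{3/4}$ at a point to have the same length, so there is only one.

In Section~\ref{secgeo} we prove (ii) for an arbitrary bounded open set (Theorem~\ref{t:serrin}), which settles the nonconvex case for problem \eqref{f:dirich}--\eqref{f:serrin}. At a boundary point, the estimate says that a maximum point of $u$ lies no farther away than the inradius. Hence every boundary point lies on a largest inscribed ball. This proof is independent of Sections~\ref{secconc} and~\ref{secdiff}.

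Several ingredients are known. Lemma~\ref{l:growth} adapts the comparison with cones and the slope estimates of Crandall, Evans and Gariepy \cite{CEG}; inhomogeneous versions of these appear in \cite{LuWang} and, for the normalized operator, in \cite{AS}. Showing that an envelope is a subsolution is the strategy of \cite{ALL} and \cite{CF}, and dilations proportional to the values of the function are familiar from the theory of power concavity \cite{Ken}. The bound $u\le\phi_\Omega$ of Section~\ref{secgeo}, and its use to identify $a$, come from \cite{CFstad}. We prove all of these in the form we need. Our contribution is to use the growth estimate in place of the tools listed in the previous subsection.

\subsection{Some preliminary notions.}
From now on $\Omega\subset\R^n$ is nonempty, open and bounded, and $u$ is the solution to \eqref{f:dirich}. We say that $\varphi$ touches $v$ from above at $x$ if $\varphi(x)=v(x)$ and $\varphi\ge v$ near $x$. A continuous function $v$ is a {\it subsolution} if $-\Delta_\infty\varphi(x)\le1$ whenever a $C^2$ function $\varphi$ touches $v$ from above at $x$. {\it Supersolutions} are defined by reversing the inequalities. We use the following result \cite[Thm.~3]{LuWang}.

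\smallskip
\noindent{\bf Comparison principle.} {\it Let $V\subset\R^n$ be open and bounded, and let $v_1,v_2\in C(\overline V)$ be a subsolution and a supersolution in $V$, respectively. If $v_1\le v_2$ on $\partial V$, then $v_1\le v_2$ in $V$.}

\smallskip
Write $d:=\dist(\cdot,\partial\Omega)$, and let $\rho:=\max_{\overline\Omega}d$ be the inradius. The {\it high ridge} is $\high(\Omega):=\{x\in\Omega: d(x)=\rho\}$. The {\it cut locus} $\Cut(\Omega)$ is the closure of the set of points of $\Omega$ at which $d$ is not differentiable.

For $R>0$ and $0\le r\le R$ we put
\[
g_R(r):=c_0\big[R^{4/3}-(R-r)^{4/3}\big],\qquad c_0:=3^{4/3}/4,
\]
and we define $\phi_\Omega:=g_\rho\circ d$. The function $g_R$ is strictly increasing and concave, and for $0\le r<R$ and $t>0$ it satisfies
\begin{equation}\label{f:g}
g_R'(0)=(3R)^{1/3},\qquad -g_R'(r)^2g_R''(r)=1,\qquad g_{tR}(tr)=t^{4/3}g_R(r).
\end{equation}
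The last identity also holds for $r=R$.

Since $0$ is a subsolution, $u\ge0$. If $B_s(z)\subset\Omega$, the function $g_s(s-|x-z|)$ vanishes on $\partial B_s(z)$ and is a subsolution in $B_s(z)$: it is a classical solution for $x\ne z$, and its gradient at $z$ is zero. By comparison,
\begin{equation}\label{f:ball}
u(x)\ge g_s(s-|x-z|)\qquad\text{for all }x\in\overline B_s(z),\text{ whenever }B_s(z)\subset\Omega.
\end{equation}
In particular $u>0$ in $\Omega$.

\section{Growth of solutions on balls}\label{secgrowth}

For $x\in\overline\Omega$ and $r>0$ let
\[
m(x,r):=\max_{\overline\Omega\cap\overline B_r(x)}u,\qquad
L(x):=\lim_{s\to0^+}\Lip\big(u;\overline\Omega\cap B_s(x)\big)\in[0,+\infty].
\]
If a $C^1$ function $\psi$ touches $u$ from above at $x\in\Omega$, then
\begin{equation}\label{f:touch}
L(x)\ge|\nabla\psi(x)|,
\end{equation}
because $u(x)-u(x-h)\ge\psi(x)-\psi(x-h)$ for all small $h\in\R^n$.

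\begin{lemma}\label{l:growth}
Let $x\in\overline\Omega$ and $0<r\le R$.
\begin{itemize}
\item[(i)] If $m(x,r)\le u(x)+g_R(r)$, then $u(y)\le u(x)+g_R(|y-x|)$ for all $y\in\overline\Omega\cap\overline B_r(x)$.
\item[(ii)] If $L(x)\ge(3R)^{1/3}$, then $m(x,r)\ge u(x)+g_R(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The inequality holds at $y=x$, on $\overline\Omega\cap\partial B_r(x)$ by assumption, and on $\partial\Omega\cap\overline B_r(x)$ because $u$ vanishes there. Thus it holds on the boundary of $V:=(\Omega\cap B_r(x))\setminus\{x\}$. By \eqref{f:g} its right-hand side is a classical solution in $V$, so the comparison principle applies.

(ii) Suppose that $m(x,r)<u(x)+g_R(r)$. Choose $\theta\in(0,1)$ such that $m(x,r)<u(x)+\theta^{4/3}g_R(r)$. For all $y\in\overline\Omega$ close to $x$ we then have
\[
m(y,\theta r)\le m(x,r)<u(y)+g_{\theta R}(\theta r).
\]
By (i) and the concavity of $g_{\theta R}$, all $y,z\in\overline\Omega$ close to $x$ satisfy
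\[
u(z)-u(y)\le g_{\theta R}(|z-y|)\le(3\theta R)^{1/3}|z-y|.
\]
Hence $L(x)\le(3\theta R)^{1/3}<(3R)^{1/3}$.
\end{proof}

\section{Power-concavity of solutions}\label{secconc}

\begin{theorem}\label{t:conc}
If $\Omega$ is convex, then $u^{3/4}$ is concave in $\Omega$.
\end{theorem}

\begin{proof}
Let $w:=u^{3/4}$, and let $W\ge w$ be its concave envelope on $\overline\Omega$:
\[
W(x):=\max\Big\{\sum_i\lambda_iw(x_i)\ :\ x=\sum_i\lambda_ix_i,\ x_i\in\overline\Omega,\ \lambda_i>0,\ \sum_i\lambda_i=1\Big\},
\]
where the sums are finite. The convex hull of the graph of $w$ is compact, so the maximum is attained and $W$ is upper semicontinuous. If $x\in\partial\Omega$, convexity forces all the $x_i$ to lie on $\partial\Omega$, and so $W(x)=0$. Since $W$ is also nonnegative and concave, it is continuous on $\overline\Omega$.

It suffices to show that $U:=W^{4/3}$ is a subsolution, because comparison then gives $U\le u$, that is, $W=w$. Let $\varphi\in C^2$ touch $U$ from above at $x\in\Omega$, and set $p:=\nabla\varphi(x)$. We must prove that $-\Delta_\infty\varphi(x)\le1$, so we may assume $p\neq0$. Put $R:=|p|^3/3$.

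\medskip
{\sl Step 1. For each $r\in(0,R]$ there is $y\in\overline\Omega\cap\overline B_r(x)$ such that $U(y)\ge U(x)+g_R(r)$.}

\smallskip
Take $\lambda_i,x_i$ attaining the maximum in the definition of $W(x)$, and set
\[
t_i:=w(x_i)/W(x),\qquad\text{so that}\qquad\sum_i\lambda_it_i=1.
\]
Let $\ell$ be the affine function tangent to $\varphi^{3/4}$ at $x$. As $W$ is concave and $\varphi^{3/4}$ touches it from above at $x$, we have $\ell\ge W\ge w$ on $\overline\Omega$. Moreover $\sum_i\lambda_i(\ell-w)(x_i)=\ell(x)-W(x)=0$. Therefore $\ell(x_i)=w(x_i)=t_i\,\ell(x)$ for every $i$.

If $t_i>0$, then $x_i\in\Omega$, and $\ell^{4/3}$ touches $u$ from above at $x_i$ with gradient
\[
\tfrac43\,\ell(x_i)^{1/3}\nabla\ell=t_i^{1/3}\,\tfrac43\,\ell(x)^{1/3}\nabla\ell=t_i^{1/3}p.
\]
By \eqref{f:touch}, $L(x_i)\ge(3t_iR)^{1/3}$. Lemma~\ref{l:growth}(ii) gives $y_i\in\overline\Omega$ with $|y_i-x_i|\le t_ir$ and
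\[
u(y_i)\ge u(x_i)+g_{t_iR}(t_ir)=t_i^{4/3}\big(U(x)+g_R(r)\big).
\]
If $t_i=0$, we take $y_i:=x_i$. The point $y:=\sum_i\lambda_iy_i$ belongs to $\overline\Omega\cap\overline B_r(x)$, and
\[
W(y)\ge\sum_i\lambda_iw(y_i)\ge\sum_i\lambda_it_i\big(U(x)+g_R(r)\big)^{3/4}=\big(U(x)+g_R(r)\big)^{3/4}.
\]

\medskip
{\sl Step 2. Conclusion.}

\smallskip
Write the point from Step 1 as $x+re_r$, with $|e_r|\le1$. For small $r$ we have $\varphi(x+re_r)-\varphi(x)\ge g_R(r)$. Expanding both sides, with $A:=\nabla^2\varphi(x)$, we get
\[
r\pscal{p}{e_r}+\frac{r^2}2\pscal{Ae_r}{e_r}\ge r|p|-\frac{r^2}{2|p|^2}+o(r^2)\qquad\text{as }r\to0^+.
\]
The first order terms show that $e_r\to p/|p|$. Since $\pscal{p}{e_r}\le|p|$, the second order terms then give $\pscal{Ap}{p}\ge-1$, as required.
\end{proof}

\section{$C^1$ regularity of solutions}\label{secdiff}

\begin{theorem}\label{t:diff}
If $\Omega$ is convex, then $u\in C^1(\Omega)$.
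\end{theorem}

\begin{proof}
Let $q$ be a supergradient of the concave function $w=u^{3/4}$ at $x\in\Omega$, and set $p:=\frac43w(x)^{1/3}q$. Then
\[
u(y)\le\big(w(x)+\pscal{q}{y-x}\big)^{4/3}\qquad\forall y\in\overline\Omega,
\]
with equality at $x$. This gives $|p|\le L(x)$, by \eqref{f:touch}, and also $m(x,r)\le u(x)+|p|r+o(r)$. If we had $|p|<L(x)$, we could choose $R$ with $|p|<(3R)^{1/3}\le L(x)$, and Lemma~\ref{l:growth}(ii) would yield the incompatible bound $m(x,r)\ge u(x)+(3R)^{1/3}r+o(r)$. Hence $|p|=L(x)$.

Thus the supergradients of $w$ at $x$, which form a nonempty convex set, all have the same length. So there is exactly one. A concave function with a unique supergradient at each point of an open convex set is $C^1$ there \cite[Thms.~25.1 and 25.5]{Roc}. Therefore $w$ and $u=w^{4/3}$ belong to $C^1(\Omega)$.
\end{proof}

\section{Geometric results for Serrin's problem}\label{secgeo}

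As in \cite{CF}, condition \eqref{f:serrin} is understood under the following assumption:
\begin{itemize}
\item[$(hu)$] for some $\delta>0$, $u$ is $C^1$ in $\{x\in\Omega:d(x)<\delta\}$, and $\nabla u$ extends continuously to $\partial\Omega$.
\end{itemize}
It implies that $L(y)\ge|\nabla u(y)|$ at every $y\in\partial\Omega$.

\begin{theorem}\label{t:serrin}
Let $\Omega\subset\R^n$ be any nonempty bounded open set. Assume that $u$ satisfies $(hu)$ and \eqref{f:serrin}. Then
\[
\rho=a^3/3,\qquad u=\phi_\Omega,\qquad\Cut(\Omega)=\high(\Omega),
\]
and $\Omega=\{x\in\R^n:\dist(x,\high(\Omega))<\rho\}$.
\end{theorem}

\begin{proof}
We argue in four steps.

\medskip
{\sl Step 1. We have $u\le\phi_\Omega$.}

\smallskip
Define $R$ by $\max u=c_0R^{4/3}=g_R(R)$. By \eqref{f:ball}, $R\ge\rho$. Given $x\in\Omega$, apply Lemma~\ref{l:growth}(i) with $r=R$ at a point of $\partial\Omega$ nearest to $x$. This gives $u(x)\le g_R(d(x))$. Hence $g_R(R)=\max u\le g_R(\rho)$, so $R=\rho$ and $u\le g_\rho\circ d$.

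\medskip
{\sl Step 2. We have $a=(3\rho)^{1/3}$. Moreover, if $B_s(z)\subset\Omega$ and $y\in\partial B_s(z)\cap\partial\Omega$, then $\nabla u(y)=a\nu$, where $\nu:=(z-y)/s$.}

\smallskip
If $\pscal{\xi}{\nu}>0$, then $y+t\xi\in B_s(z)$ for small $t>0$, and $(hu)$ gives
\[
\pscal{\nabla u(y)}{\xi}=\lim_{t\to0^+}\frac{u(y+t\xi)}t\ge0.
\]
So $\nabla u(y)$ is a nonnegative multiple of $\nu$, and it equals $a\nu$ by \eqref{f:serrin}. Now choose $z\in\high(\Omega)$, $s=\rho$, and $y\in\partial\Omega$ nearest to $z$. By \eqref{f:ball} and Step 1, $u(y+t\nu)=g_\rho(t)$ for $0\le t\le\rho$. Hence $a=g_\rho'(0)=(3\rho)^{1/3}$.

\medskip
{\sl Step 3. For every $y\in\partial\Omega$ there is $z\in\high(\Omega)$ with $|z-y|=\rho$.}

\smallskip
Since $L(y)\ge a=(3\rho)^{1/3}$, Lemma~\ref{l:growth}(ii) with $r=R=\rho$ gives $z\in\overline\Omega$ such that $|z-y|\le\rho$ and $u(z)\ge g_\rho(\rho)$. By Step 1 this forces $d(z)=\rho$, and then $|z-y|=\rho$.

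\medskip
{\sl Step 4. Conclusion.}

\smallskip
Let $x\in\Omega$, let $y\in\partial\Omega$ be nearest to $x$, and take $z$ from Step 3. Applying Step 2 to the two balls $B_{d(x)}(x)$ and $B_\rho(z)$, we find
\[
\frac{x-y}{d(x)}=\frac{\nabla u(y)}a=\frac{z-y}\rho.
\]
So $x$ lies on the segment $[y,z]$, and $|x-z|=\rho-d(x)$. By \eqref{f:ball}, $u(x)\ge g_\rho(d(x))$, and Step 1 gives $u=\phi_\Omega$. We also see that $\Omega$ is the union of the balls $B_\rho(z)$ with $z\in\high(\Omega)$.

Finally, the inequalities
\[
\rho-|\cdot-\,z|\le d\le|\cdot-\,y|
\]
hold everywhere and are equalities at $x$. If $x\notin\high(\Omega)$, both bounds are smooth near $x$, so $d$ is differentiable at $x$. If $x\in\high(\Omega)$, then $d$ has a maximum at $x$ and decreases at unit rate towards $y$, so it is not differentiable at $x$. As $\high(\Omega)$ is compact, $\Cut(\Omega)=\high(\Omega)$.
\end{proof}

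For convex sets we recover the description of the domain given in \cite{CF}, without using the classification in \cite{CFprox}.

\begin{corollary}\label{c:geo}
In the situation of Theorem~\ref{t:serrin}, let $\Omega$ be convex.
\begin{itemize}
\item[(i)] If $n=2$, then $\Omega$ is the $\rho$-neighborhood of a segment or of a point.
\item[(ii)] If $\partial\Omega$ is of class $C^2$, then $\Omega$ is a ball.
\end{itemize}
\end{corollary}

\begin{proof}
Since $d$ is concave in $\Omega$, the compact set $S:=\high(\Omega)$ is convex. It has empty interior, because $d$ is constant on $S$ and not differentiable at any of its points. This proves (i).

For (ii), suppose that $S$ is not a point. Let $[z',z]$ be a diameter of $S$, let $\tau:=(z-z')/|z-z'|$, and let $e$ be a unit vector orthogonal to the affine hull of $S$. Then $\partial\Omega=\{\dist(\cdot,S)=\rho\}$ contains the segment $[z',z]+\rho e$ and the arc $z+\rho(e\cos\theta+\tau\sin\theta)$, $0\le\theta\le\pi/2$. They lie in one plane and join at $z+\rho e$ with a jump of curvature. This plane is parallel to $e$, the normal to $\partial\Omega$ at $z+\rho e$, so near that point it must cut $\partial\Omega$ in a $C^2$ curve. This is a contradiction.
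\end{proof}

\begin{remark}
We did not need the $P$-function, but Lemma~\ref{l:growth} also yields the bounds proved in \cite[Section~4]{CF}. Namely, if $\Omega$ is convex, $(hu)$ holds and $b:=\min_{\partial\Omega}|\nabla u|$, then
\[
b^4/4\le P\le\max u\qquad\text{in }\overline\Omega.
\]
The upper bound is trivial where $\nabla u=0$. Elsewhere it is Lemma~\ref{l:growth}(ii) with $r=R=|\nabla u(x)|^3/3$.

For the lower bound we may assume $b>0$ and $x\in\Omega$. If $\nabla u(x)=0$, then $P(x)=\max u$ by Theorem~\ref{t:conc}, and $\max u\ge b^4/4$ by the upper bound on $\partial\Omega$. Otherwise put $R:=b^3/3$ and $\nu:=\nabla u(x)/|\nabla u(x)|$, and choose $r>0$ with $y:=x-r\nu\in\partial\Omega$. Theorem~\ref{t:conc} gives $m(y,r)=u(x)$. If $r\ge R$, Lemma~\ref{l:growth}(ii) at $y$ gives $u(x)\ge g_R(R)=b^4/4$. If $r<R$, it gives $u(x)\ge g_R(r)$, so that $u(x)=g_T(r)$ for some $T\ge R$. By Lemma~\ref{l:growth}(i), $u(y+s\nu)\le g_T(s)$ for $0\le s\le r$, with equality at $s=r$. Hence $|\nabla u(x)|\ge g_T'(r)$, and $P(x)\ge g_T'(r)^4/4+g_T(r)=c_0T^{4/3}\ge b^4/4$.
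\end{remark}

\begin{thebibliography}{99}

\bibitem{ALL} O.~Alvarez, J.-M.~Lasry and P.-L.~Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. \textbf{76} (1997), 265--288.

\bibitem{AS} S.~N.~Armstrong and C.~K.~Smart, \emph{A finite difference approach to the infinity Laplace equation and tug-of-war games}, Trans. Amer. Math. Soc. \textbf{364} (2012), 595--636.

\bibitem{Aro} G.~Aronsson, \emph{Extension of functions satisfying Lipschitz conditions}, Ark. Mat. \textbf{6} (1967), 551--561.

\bibitem{BK} G.~Buttazzo and B.~Kawohl, \emph{Overdetermined boundary value problems for the $\infty$-Laplacian}, Int. Math. Res. Not. (2011), 237--247; arXiv:0911.2576.

\bibitem{CEG} M.~G.~Crandall, L.~C.~Evans and R.~F.~Gariepy, \emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations \textbf{13} (2001), 123--139.

\bibitem{CFweb} G.~Crasta and I.~Fragal\`a, \emph{A symmetry problem for the infinity Laplacian}, Int. Math. Res. Not. (2015), 8411--8436; arXiv:1306.2800.

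\bibitem{CF} G.~Crasta and I.~Fragal\`a, \emph{On the Dirichlet and Serrin problems for the inhomogeneous infinity Laplacian in convex domains: regularity and geometric results}, Arch. Ration. Mech. Anal. \textbf{218} (2015), 1577--1607; arXiv:1410.6115.

\bibitem{CFstad} G.~Crasta and I.~Fragal\`a, \emph{Characterization of stadium-like domains via boundary value problems for the infinity Laplacian}, Nonlinear Anal. \textbf{133} (2016), 228--249; arXiv:1509.01681.

\bibitem{CFprox} G.~Crasta and I.~Fragal\`a, \emph{On the characterization of some classes of proximally smooth sets}, ESAIM Control Optim. Calc. Var. \textbf{22} (2016), 710--727.

\bibitem{FGK} I.~Fragal\`a, F.~Gazzola and B.~Kawohl, \emph{Overdetermined problems for the $\infty$-Laplacian and web functions}, preprint QDD 98, Dipartimento di Matematica, Politecnico di Milano, 2011.

\bibitem{Jen} R.~Jensen, \emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient}, Arch. Rational Mech. Anal. \textbf{123} (1993), 51--74.

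\bibitem{Ken} A.~U.~Kennington, \emph{Power concavity and boundary value problems}, Indiana Univ. Math. J. \textbf{34} (1985), 687--704.

\bibitem{LuWang} G.~Lu and P.~Wang, \emph{Inhomogeneous infinity Laplace equation}, Adv. Math. \textbf{217} (2008), 1838--1868.

\bibitem{Roc} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Se} J.~Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. \textbf{43} (1971), 304--318.

\end{thebibliography}

\end{document}
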